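\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\title{Minkowski Content of the SLE Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the $\SLE_\kappa$ fan has a Minkowski content with a logarithmic correction, for every $\kappa\in(0,4)$ and every admissible range of angles. With $d=1+\kappa/8$, Lebesgue measure on the $\eps$-neighborhood of the fan, divided by $\eps^{2-d}\log(1/\eps)$, converges almost surely. Subdividing the range of angles cuts the fan into thin layers. A boundary martingale gives the rate at which a layer covers a point, and the reverse Loewner flow determines the harmonic measure entering this rate. The limit is $(4-\kappa)/(\pi\kappa)$ times the integral over the angle of the natural length measures of the flow lines. It gives no mass to the boundary of any complementary component.
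\end{abstract}

\tableofcontents

\section{Introduction}

Flow lines of the Gaussian free field are the random curves of imaginary geometry. Fix $\kappa\in(0,4)$ and put
\[
 \chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad
 \lambda=\frac\pi{\sqrt\kappa},\qquad d=1+\frac\kappa8 .
\]
The flow line of angle $\theta$ of a field $h$ formally solves $\eta'=e^{i(h(\eta)/\chi+\theta)}$. Although $h$ is only a distribution, these curves can be constructed. They are variants of $\SLE_\kappa$, and they are ordered according to their angles; see Miller--Sheffield \cite{MS}.

Let $h$ be a Gaussian free field on the upper half-plane $\H$, with boundary values $-h_L$ on $\R_-$ and $h_R$ on $\R_+$, where $h_L+h_R>-2\lambda$. The flow line $\eta_\theta$ from $0$ to $\infty$ exists when
\[
 -\frac{h_R+\lambda}\chi<\theta<\frac{h_L+\lambda}\chi .
\]
Fix $\theta_-<\theta_+$ in the closure of this interval. The \emph{fan} $\F$, introduced in \cite{MS}, is the closure of the union of the curves $\eta_\theta$ over a countable dense subset of $(\theta_-,\theta_+)$.

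The fan contains a continuum of $\SLE_\kappa$-type curves, yet it has the same dimension $d$ as each of them. The problem addressed here is to find how much larger than one curve it is, and to construct its natural measure. We show that it is larger by exactly one logarithmic factor, and we identify the resulting Minkowski content, including its constant.

\subsection{Relation to earlier work}

The dimension of a single $\SLE_\kappa$ curve is $d$, by Rohde--Schramm \cite{RS} and Beffara \cite{Bef}. Lawler--Rezaei \cite{LR} prove that its $d$-dimensional Minkowski content exists and is its natural length. An exact Hausdorff gauge has recently been found \cite{OAI}, and Zhan \cite{Zh2} identifies the Hausdorff measure with the natural length. Minkowski contents are also known for boundary intersections of $\SLE_\kappa(\underline\rho)$ \cite{Zh1} and for the CLE gasket \cite{MY}. In these cases the normalization of the Minkowski content is a pure power.

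Less is known about the size of the fan. Miller--Sheffield \cite[Proposition~7.33]{MS} show that it has zero area, and Miller \cite[Theorem~1.4]{Mil} shows that its Hausdorff dimension is $d$. Doherty--Kavvadias--Miller \cite{DKM} prove that the adjacency graph of its complementary components is connected and that the fan determines its flow lines. To our knowledge, neither the order of the area of its $\eps$-neighborhood nor the existence of a Minkowski content was known. The theorem of \cite{LR} does not give these by summation: by Theorem~\ref{thm:measure} below, the content of the fan is not carried by the curves that bound its complementary components.

\subsection{Main results}

Write $A^\eps=\{z:\dist(z,A)<\eps\}$ and let $|A|$ be the area of $A$. The natural length measure of $\eta_\theta$ is
\[
 \mu_\theta(f)=\lim_{\eps\downarrow0}\eps^{d-2}\int_{\eta_\theta^\eps}f(z)\dd^2z,\qquad f\in C_c(\H).
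\]
The limit exists almost surely for each $\theta$, and we take a version that is jointly measurable in $\theta$ and $h$. Define
\[
 \theta_c=\frac{\pi\kappa}{4-\kappa},\qquad
 \mathbf M=\frac1{\theta_c}\int_{\theta_-}^{\theta_+}\mu_\theta\dd\theta .
\]
The number $\theta_c$ is the critical angle of \cite{MS}: two flow lines touch precisely when their angles differ by less than $\theta_c$.

\begin{theorem}[Minkowski content of the fan]\label{thm:main}
Almost surely, $\mathbf M$ is locally finite on $\H$, and for every $f\in C_c(\H)$,
\[
 \lim_{\eps\downarrow0}\frac1{\eps^{2-d}\log(1/\eps)}\int_{\F^\eps}f(z)\dd^2z=\mathbf M(f).
\]
\end{theorem}

Thus $\mathbf M$ is a local function of the set $\F$. It is conformally covariant with exponent $d$, and the theorem transfers to any simply connected domain; see Lemma~\ref{lem:covariance}.

\begin{theorem}[The limiting measure]\label{thm:measure}
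Almost surely, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The support of $\mathbf M$ in $\H$ is $\F\cap\H$.
\item The boundary of every component of $\H\setminus\F$ has $\mathbf M$-measure zero.
\item If an open disk $B$ with $\overline B\subset\H$ meets $\F$, then the number of $\eps$-disks needed to cover $\F\cap B$ is comparable to $\eps^{-d}\log(1/\eps)$ as $\eps\downarrow0$, with random constants.
\end{enumerate}
\end{theorem}

In particular, the ordinary $d$-dimensional Minkowski content of the fan is infinite. We do not treat $\kappa=4$, and we do not determine an exact Hausdorff gauge.

The constant can be compared with a known exponent. A fan of opening $\theta\le\pi$ lies in the light cone of the same opening, whose dimension for small $\theta$ is, by \cite[Theorem~1.1]{Mil},
\[
 \frac{(\kappa+(4-\kappa)\theta/\pi)(\kappa+8-(4-\kappa)\theta/\pi)}{8\kappa}
 =d+\frac\theta{\theta_c}+O(\theta^2).
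\]
The factor $(\theta/\theta_c)\log(1/\eps)$ in Theorem~\ref{thm:main} is the linear term in the expansion of $\eps^{-\theta/\theta_c}$. The proof does not use this observation.

\subsection{Decomposition into layers}

We replace the angle by an affine parameter $w$, the \emph{weight}, with $\mathrm d\theta/\theta_c=(2/\kappa)\dd w$. A fine partition $w_0<\dots<w_N$ cuts the fan into layers. The layer between $\eta_{w_k}$ and $\eta_{w_{k+1}}$ is a chain of Jordan domains, which we call pockets. Given the earlier curves, it has an explicit conformally invariant law.

A point in a pocket is close to the union of the curves when it is close to one of the two sides of its pocket. We assign it to the side that carries most of its harmonic measure. Up to controlled errors, $|\F^\eps|$ becomes the sum of two terms that are exchanged by reflection. The first counts, for each $k$, the points that lie within $\eps$ of $\eta_{w_k}$ on its left and are then covered by the next layer. Being close to $\eta_{w_k}$ is determined by the past, and being covered is a conformally invariant event.

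\subsection{The two exponents}

For $z$ to the left of $\eta_w$, let $\alpha_w(z)/\pi$ be the harmonic measure of $\R_-$ seen from $z$ in the complement of $\eta_w$. Set
\begin{equation}\label{eq:exponents}
 c_1=\frac{4-\kappa}{2\kappa},\qquad a=\frac4{4-\kappa},\qquad\text{so that}\quad c_1a=\frac2\kappa .
\end{equation}
A layer of small weight $\delta$ covers $z$ with probability approximately $c_1\delta\log(1/\alpha_w(z))$. For most points within $\eps$ of the curve, $\alpha_w(z)=\eps^{a+o(1)}$. The neighborhood of the curve is therefore renewed at rate $(2/\kappa)\log(1/\eps)$ per unit weight. This accounts for both the logarithm and the constant.

\subsection{Convergence of the layer sums}

Three further estimates turn this description into a proof. The covering rate is unbounded, so points of very small harmonic measure require a tail bound. The sum over layers must be compared with the sum of its conditional means; a fourth-moment bound does this almost surely. Finally, convergence for each fixed $w$ must be integrated in $w$, which requires a maximal inequality.

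We prove these estimates when all the curves can be obtained from ordinary $\SLE_\kappa$ by conditioning on neighboring flow lines, a device from \cite{MS}. The same device then removes this restriction.

\subsection{Reading guide}

Section~\ref{sec:layers} states the inputs and decomposes the area. Section~\ref{sec:one-layer} computes the covering rate, and Section~\ref{sec:one-curve} studies harmonic measure near one curve. These two sections can be read in either order. Section~\ref{sec:convergence} combines them and proves Theorem~\ref{thm:main} for restricted weights. Section~\ref{sec:all-weights} treats all weights, and Section~\ref{sec:measure} proves Theorem~\ref{thm:measure}.

\section{Flow lines and the layer representation}\label{sec:layers}

\subsection{Geometric inputs and normalization}

Set
\[
 W=\frac{h_L+h_R}\lambda+2,\qquad w=\frac{h_R+\theta\chi}\lambda+1 .
\]
We call $W$ the total weight of the field. Since $\chi/\lambda=(4-\kappa)/(2\pi)$, we have $\mathrm d\theta/\theta_c=(2/\kappa)\dd w$. From now on, flow lines and their length measures are indexed by $w\in(0,W)$, with the conventions $\eta_0=\R_+$ and $\eta_W=\R_-$. The fan corresponds to an interval $[w_-,w_+]\subset[0,W]$, and
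\[
 \mathbf M=\frac2\kappa\int_{w_-}^{w_+}\mu_w\dd w .
\]
For $u,v>0$, a curve of \emph{type} $(u,v)$ is an $\SLE_\kappa(u-2;v-2)$ in $\H$ from $0$ to $\infty$, with force points at $0^-$ and $0^+$. Its law is scale invariant. Type $(2,2)$ is ordinary $\SLE_\kappa$.

We use the following facts from \cite[Theorems~1.1--1.5 and Section~7]{MS}.
\begin{enumerate}[label=(F\arabic*)]
\item The curve $\eta_w$ has type $(W-w,w)$. A curve of type $(u,v)$ is simple, has zero area, and almost surely misses any fixed point of $\R\setminus\{0\}$. It avoids $(0,\infty)$ if $v\ge\kappa/2$, and meets it at arbitrarily large points if $v<\kappa/2$. Its mirror image has type $(v,u)$.
\item If $w<w'$, then $\eta_{w'}$ almost surely lies weakly to the left of $\eta_w$.
\item Condition on finitely many flow lines, and let $\eta_w,\eta_{w'}$ be consecutive among these curves, $\eta_0$ and $\eta_W$. Map a component between them conformally onto $\H$, sending its first and last points to $0$ and $\infty$. The images of the curves $\eta_{w+x}$, $0<x<w'-w$, have the conditional law of the flow lines $\eta_x$ of a field of total weight $w'-w$.
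\end{enumerate}
By (F3) and \cite[Proposition~3.1]{DKM}, the map $w\mapsto\eta_w$ is continuous in probability for the Hausdorff metric on the sphere. Hence it has a jointly measurable version, and $\F$ does not depend on the dense set used to define it. By (F1) and (F3), reflection in the imaginary axis preserves the law of the family after $w$ is replaced by $W-w$.

\subsection{Inputs on Minkowski content}

For a curve $\eta$ and a compact set $K\subset\H$, put $m_\eps(K)=\eps^{d-2}|\eta^\eps\cap K|$. Ordinary $\SLE_\kappa$ has the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item The measures $\eps^{d-2}\one_{\eta^\eps}\dd^2z$ almost surely converge vaguely on $\H$. The limit charges every nontrivial subarc of $\eta$ \cite[Theorems~1.1 and~3.1]{LR}.
\item For every compact $K\subset\H$,
\[
 \sup_{\eps\le1}\E[m_\eps(K)^4]<\infty,\qquad \E\Big[\sup_{\eps\le1}m_\eps(K)\Big]<\infty .
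\]
\item The probability that $\eta$ returns to $\{|z|\le r\}$ after reaching $\{|z|=R\}$ is at most $C(r/R)^{8/\kappa-1}$ \cite[Theorem~1.1]{FL}.
\end{enumerate}
For the first bound in (M2), \cite[Theorem~1.1]{RZ} gives
\[
 \P(z_1,\dots,z_n\in\eta^\eps)\le C_n\prod_{k=1}^n
 \left(\frac\eps{\dist(z_k,\{0,z_1,\dots,z_{k-1}\})}\right)^{2-d},
\]
which we integrate over $K^4$. For the second, \cite[Sections~1.1 and~3]{LR} show that, for a dyadic square $\Gamma$ with closure in $\H$ and a fixed small $x>0$,
\[
 \E\big[(m_{e^{-r-x}}(\Gamma)-m_{e^{-r}}(\Gamma))^2\big]\le Ce^{-cr}.
\]
Sum the $L^2$ norms over $r\in x\mathbb N$ and use the monotonicity of $\eta^\eps$ between consecutive radii.

For the next lemma, let $L(\eps)$ be either $1$ or $\log(1/\eps)$. Let $A$ be relatively closed in a domain $O$, and let $\phi$ be a conformal map defined on $O$.

\begin{lemma}[Conformal covariance]\label{lem:covariance}
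If $\eps^{d-2}L(\eps)^{-1}\one_{A^\eps}\dd^2z$ converges vaguely on $O$ to $\mu$, then the corresponding measures for $\phi(A)$ converge vaguely on $\phi(O)$ to $\phi_*(|\phi'|^d\mu)$.
\end{lemma}

\begin{proof}
Fix $q>1$. By a partition of unity, it suffices to work in a compact subset of a disk on which $k/q<|\phi'|<qk$ for some constant $k$. There, for small $\eps$,
\[
 A^{\eps/(qk)}\subset\phi^{-1}(\phi(A)^\eps)\subset A^{q\eps/k}.
\]
Change variables, use that $L$ is slowly varying, and let $q\downarrow1$.
\end{proof}

\subsection{The decomposition of area}\label{sec:decomposition}

Put $w_*=1+\kappa/4$, so that $\max\{1,\kappa/2\}<w_*<2$. Until Section~\ref{sec:all-weights}, the fan is assumed to satisfy
\begin{equation}\label{eq:restricted}
 (W-w,w)\in[w_*,2]^2\qquad\text{for all }w\in[w_-,w_+].
\end{equation}
Constants $C,c$ may depend on $\kappa$, on compact sets, and on parameters that have been fixed. They never depend on $\eps$, on a partition, or on a type in $[w_*,2]^2$.

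Take a partition $w_-=w_0<\dots<w_N=w_+$ with $\delta_k=w_{k+1}-w_k\le\kappa/4$. By (F1) and (F3), each component between $\eta_{w_k}$ and $\eta_{w_{k+1}}$ is a bounded Jordan domain, called a \emph{pocket}. Its boundary consists of an arc $\partial^-$ of $\eta_{w_k}$ and an arc $\partial^+$ of $\eta_{w_{k+1}}$, with common endpoints. For $z$ in this pocket, let $\omega^\pm(z)$ be the harmonic measure of $\partial^\pm$, and put
\[
 R^-(z)=\dist(z,\eta_{w_k}),\qquad R^+(z)=\dist(z,\eta_{w_{k+1}}),\qquad R=\min\{R^-,R^+\}.
\]
Then $\omega^++\omega^-=1$, and $R(z)$ is the distance from $z$ to the union of all the curves of the partition. For $0<s\le1/2$, define two subsets of the union of the pockets:
\[
 E^+(\eps,s)=\{R^-<\eps,\ \omega^+\le s\},\qquad
 E^-(\eps,s)=\{R^+<\eps,\ \omega^-\le s\}.
\]

\begin{lemma}[Assigning a point to one side]\label{lem:sandwich}
For each $q\in(1,6)$ there is $s\in(0,1/3]$, depending only on $q$, such that on the union of the pockets
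\[
 \sum_\pm\one_{E^\pm(\eps,s)}\le\one_{\{R<\eps\}}\le
 \sum_\pm\Big[\one_{E^\pm(q\eps,s)}+\one_{E^\pm(6\eps,1/2)}-\one_{E^\pm(6\eps,s)}\Big].
\]
\end{lemma}

\begin{proof}
The sets $E^\pm(\eps,s)$ are disjoint and contained in $\{R<\eps\}$. This is the lower bound.

If $R(z)<R^-(z)$, then $\partial^+$ crosses the annulus about $z$ with radii $R$ and $R^-$, because its endpoints lie on $\eta_{w_k}$. Brownian motion cannot hit $\partial^-$ inside $B(z,R^-)$. The Beurling projection theorem \cite[Section~III.9]{GM} therefore gives
\[
 \omega^+\ge\frac2\pi\arcsin\frac{R^--R}{R^-+R},
\]
which is also true when $R=R^-$. Since $5/7>1/\sqrt2$, the condition $\omega^+\le1/2$ implies $R^-<6R$. If $s<\frac2\pi\arcsin\frac{q-1}{q+1}$, the condition $\omega^+\le s$ implies $R^-<qR$. The same holds with the signs exchanged, and at least one of $\omega^\pm$ is at most $1/2$. This proves the upper bound.
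\end{proof}

\section{The covering rate of one layer}\label{sec:one-layer}

For a curve $\eta$ of type $(u,v)$ and $0<r\le1$, define
\[
 \Phi_{u,v}(r)=\P(\eta\cap B(1,r)=\emptyset).
\]
We first estimate this boundary probability when $v=\delta$ is small, and then pass to interior points. All the estimates have the following form. A quantity $\Phi$, depending on $\delta\in(0,\kappa/4]$ and $\ell\ge0$, satisfies the \emph{rate estimate} if for every $\xi>0$ there is $C_\xi$ such that
\begin{equation}\label{eq:rate}
 |\Phi-c_1\delta\ell|\le\delta(\xi\ell+C_\xi)+C_\xi\delta^2\ell^2 .
\end{equation}
Changing $\ell$ by a bounded amount preserves this property. If $\Phi$ is a probability, then \eqref{eq:rate} implies $\Phi\le C\delta(1+\ell)$, as one sees by separating the cases $\delta\ell\le1$ and $\delta\ell>1$.

\subsection{An exact boundary martingale}

The martingale in the next proof belongs to the family of Schramm--Wilson \cite{SW}, and its exponent $\sigma$ is the boundary intersection exponent of Miller--Wu \cite{MW}. Here we need bounds that remain sharp as the weight tends to zero.

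\begin{lemma}[One force point]\label{lem:one-point}
The probability $\Phi_{2,\delta}(r)$ satisfies the rate estimate with $\ell=\log(1/r)$. Moreover, for $v\ge1$ and $r<1$,
\begin{equation}\label{eq:far}
 1-\Phi_{2,v}(r)\le C/\log(1/r).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A change of time.}
Let $\eta$ have type $(2,v)$, with Loewner maps $g_t$, driving function $U_t$ and force point $V_t$. Until the time $T\le\infty$ at which $1$ is swallowed, put
\[
 X=V-U,\qquad Y=g(1)-U,\qquad Z=g(1)-V,\qquad
 J=\frac ZY\in(0,1],\qquad S=\log\frac{g'(1)}Z .
\]
Thus $J_0=1$ and $S_0=0$. Since $v>0$, the function $1/X$ is locally integrable, and
\[
 \mathrm dY=\Big(\frac2Y+\frac{v-2}X\Big)\mathrm dt-\sqrt\kappa\dd B,\qquad
 \mathrm dZ=-\frac{2Z}{XY}\dd t,\qquad
 \mathrm dS=\frac{2J}{XY}\dd t .
\]
By reflection, $g_t$ extends to a conformal map onto $\mathbb C\setminus(-\infty,V_t]$. Its domain has conformal radius $4e^{-S_t}$ at $1$. Writing $S_*=\lim_{t\uparrow T}S_t$, we obtain from Koebe's theorem
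\begin{equation}\label{eq:koebe}
 e^{-S_*}\le\dist(1,\eta)\le4e^{-S_*}.
\end{equation}

Set $\beta=(4-\kappa+2v)/\kappa$ and $\sigma=\beta v/2=c_1v+v^2/\kappa$. For $p>0$, It\^o's formula gives $J^p$ the drift
\[
 pJ^p\Big[-\frac v{XY}+\Big(\frac{\kappa(p+1)}2-2\Big)\frac1{Y^2}\Big]\mathrm dt .
\]
Since $1/Y^2=(1-J)/(XY)$, this equals
\begin{equation}\label{eq:drift}
 -\Big[\frac{pv}2J^p+\frac{\kappa p(\beta-p)}4J^{p-1}(1-J)\Big]\mathrm dS .
\end{equation}
For $\tau<S_*$, let $\widehat J_\tau$ be the value of $J$ when $S=\tau$. Set $\widehat J_\tau=0$ for $\tau\ge S_*$.

Take $p=\min\{1,c_1\}$. Then $\beta-p\ge c_1$, $J^{p-1}\ge1$ and $J^p\ge J$. The process $J^p$ minus its accumulated drift is a nonnegative local martingale. Optional stopping gives
\begin{equation}\label{eq:occupation}
 c\int_0^\ell\E\big[v\widehat J_\tau+1-\widehat J_\tau;\,S_*>\tau\big]\dd\tau\le1-\E\widehat J_\ell^{\,p}.
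\end{equation}
For $v\ge1$ this yields $\E S_*\le C$. Markov's inequality and \eqref{eq:koebe} prove \eqref{eq:far}.

\emph{Step 2: Small weights.}
Now let $v=\delta\le\kappa/4$. By (F1), $T<\infty$ and $\eta(T)>1$. As $t\uparrow T$, every path in the unexplored domain from $g_t^{-1}([V_t,g_t(1)])$ to $g_t^{-1}((-\infty,U_t])$ must pass through a gap that shrinks to the point $\eta(T)$. The extremal distance between these boundary arcs tends to infinity. Hence $Z/X\to0$, and $J_t\to0$.

By \eqref{eq:drift}, $e^{\sigma S}J^\beta$ is a local martingale, and it is bounded while $S\le\tau$. Therefore
\begin{equation}\label{eq:exact}
 \E\widehat J_\tau^{\,\beta}=e^{-\sigma\tau}.
\end{equation}
In particular $\P(S_*\le\tau)\le\sigma\tau$. By \eqref{eq:koebe},
\[
 \Phi_{2,\delta}(r)\le\sigma(\ell+\log4).
\]

For the lower bound, assume $\ell>0$ and $\xi<1$. Since $p\le\beta$, equations \eqref{eq:occupation} and \eqref{eq:exact} give
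\[
 \int_0^\ell\E[1-\widehat J_\tau;\,S_*>\tau]\dd\tau\le C\sigma\ell .
\]
Also $1-J^\beta\le C(1-J)$, so \eqref{eq:exact} implies
\[
 \P(S_*\le\tau)\ge1-e^{-\sigma\tau}-C\,\E[1-\widehat J_\tau;\,S_*>\tau].
\]
The left side is nondecreasing in $\tau$. Averaging over $\tau\in[(1-\xi)\ell,\ell]$ yields
\[
 \Phi_{2,\delta}(r)\ge\P(S_*\le\ell)\ge\sigma(1-\xi)\ell-\sigma^2\ell^2-C\sigma/\xi .
\]
Since $\sigma=c_1\delta+\delta^2/\kappa$, the two bounds prove \eqref{eq:rate}.
\end{proof}

\subsection{Changing the left weight}

\begin{lemma}[Two force points]\label{lem:two-points}
The probability $\Phi_{u,\delta}(r)$ satisfies the rate estimate with $\ell=\log(1/r)$, uniformly in $u\in[w_*,2]$.
\end{lemma}

\begin{proof}
First let $0<u<2$ and $u+v\ge\kappa/2$. In a field of total weight $2+v$, the curve $\eta=\eta_v$ has type $(2,v)$, and $\widehat\eta=\eta_{u+v}$ has type $(2-u,u+v)$. The latter avoids $(0,\infty)$. Let $\psi$ map $\H$ conformally onto the domain to the right of $\widehat\eta$, fixing $0$, $1$ and $\infty$. By (F3), $\psi^{-1}(\eta)$ has type $(u,v)$ and is independent of $\widehat\eta$.

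Reflection extends $\psi$ to a univalent map of $\mathbb C\setminus(-\infty,0]$ into itself. Comparing conformal radii at $1$ gives $\dist(1,\widehat\eta)/4\le\psi'(1)\le1$. For $r\le1/4$, Koebe's theorems therefore give
\[
 B\big(1,r\dist(1,\widehat\eta)/16\big)\subset\psi(B(1,r))\subset B(1,4r).
\]
It follows that, for $r_0\le1$,
\begin{equation}\label{eq:comparison}
 \Phi_{2,v}(4r)\le\Phi_{u,v}(r),\qquad
 \Phi_{2-u,u+v}(r_0)\,\Phi_{u,v}(r)\le\Phi_{2,v}(r_0r/16).
\end{equation}

Now take $v=\delta$ and $w_*\le u<2$. Apply the first inequality to the type $(2-u,u+\delta)$, and then apply \eqref{eq:far}. For $r_0<1/4$ we obtain
\[
 \Phi_{2-u,u+\delta}(r_0)\ge\Phi_{2,u+\delta}(4r_0)\ge1-C/\log(1/(4r_0)).
\]
Thus, given $\xi$, there is $r_0$ independent of $u$ and $\delta$ such that
\[
 \Phi_{2,\delta}(4r)\le\Phi_{u,\delta}(r)\le(1+\xi)\Phi_{2,\delta}(r_0r/16),\qquad r\le1/4 .
\]
Lemma~\ref{lem:one-point} proves the claim for these $r$. For $r>1/4$, use $0\le\Phi_{u,\delta}(r)\le\Phi_{u,\delta}(1/4)\le C\delta$.
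\end{proof}

\subsection{Interior points}

Let $\eta$ have type $(u,\delta)$, with $u\in[w_*,2]$ and $\delta\le\kappa/4$. For $\alpha\in(0,\pi)$ and $s\in(0,1/2]$, let $p_s(\alpha)$ be the probability that $e^{i\alpha}$ lies to the right of $\eta$ and that the harmonic measure of $\eta$ from $e^{i\alpha}$ in $\H\setminus\eta$ is at most $s$. Write
\[
 \ell(\alpha)=\log(2\pi/\alpha)\ge\log2 .
\]

\begin{proposition}[Covering an interior point]\label{prop:rate}
For fixed $s$, the probability $p_s(\alpha)$ satisfies the rate estimate with $\ell=\ell(\alpha)$, uniformly in $u$. In particular, $p_s(\alpha)\le C\delta\ell(\alpha)$.
\end{proposition}

\begin{proof}
Put $z=e^{i\alpha}$ and $y=\sin\alpha$.

\emph{Lower bound.} We have $|z-1|\le\alpha$. If $L=L(s)$ is large, Brownian motion from $z$ leaves $B(1,L\alpha)\cap\H$ through $\R$ with probability at least $1-s$. Hence $p_s(\alpha)\ge\Phi_{u,\delta}(L\alpha)$ for $\alpha\le1/L$, and Lemma~\ref{lem:two-points} applies. For larger $\alpha$, the lower bound in \eqref{eq:rate} is trivial once $C_\xi$ is large.

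\emph{Finding an avoided disk.} Suppose that the event defining $p_s(\alpha)$ occurs. Let $P$ be the component of $\H\setminus\eta$ containing $z$, and let $I\subset\R_+$ be the open interval on its boundary. The harmonic measure of $I$ from $z$ is at least $1/2$, which forces $\alpha\le\pi/2$.

Reflect $P$ across $I$. Map the unit disk onto the doubled domain by a conformal map $\phi$ that sends the upper half-disk to $P$, with $z=\phi(i\rho)$ for some $\rho\in(0,1)$. The semicircle has harmonic measure $(4/\pi)\arctan\rho$ from $i\rho$ in the half-disk, so $\rho\le\tan(\pi/8)<1/2$. Let $x=\phi(0)\in I$. The growth theorem gives
\[
 y\le|z-x|\le4\rho|\phi'(0)|\le2|\phi'(0)|.
\]
The image of $B(i\rho,\rho)$ lies in $\H$, so Koebe's theorems give $y\ge\rho|\phi'(i\rho)|/4\ge c\rho|\phi'(0)|$. The doubled domain also contains $B(x,|\phi'(0)|/4)$. Thus, for a universal constant $C_0\ge1$,
\begin{equation}\label{eq:avoided}
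 |x-z|\le C_0y,\qquad \eta\cap B(x,y/8)=\emptyset .
\end{equation}
Since $0\in\eta$, we also have $x\ge y/8$.

\emph{Upper bound.} Choose a $(y/16)$-net $x_1,\dots,x_n$ of $\{x\ge y/8:|x-z|\le C_0y\}$, with $n$ bounded by a universal constant. Let $A_j$ be the event that $\eta$ avoids $B(x_j,y/16)$. By \eqref{eq:avoided}, $p_s(\alpha)\le\P(\bigcup_jA_j)$. By scaling, $\P(A_j)=\Phi_{u,\delta}(y/(16x_j))$. If $\alpha\le\pi/2$ is bounded away from zero, each of these probabilities is at most $C\delta$, which suffices.

For small $\alpha$, all $x_j$ lie in $[1/2,2]$. Let $A_j'$ be the event that $\eta$ avoids $B(x_j,3C_0y)$. Then $A_j'\subset A_j\cap A_1$, and hence
\[
 p_s(\alpha)\le\P(A_1)+\sum_{j=1}^n\big(\P(A_j)-\P(A_j')\big).
\]
Each probability on the right satisfies the rate estimate with $\ell=\ell(\alpha)$. The leading terms cancel in each difference. Since $n$ is bounded and $\xi$ is arbitrary, this proves the upper bound.
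\end{proof}

\section{Harmonic measure near one flow line}\label{sec:one-curve}

Let $\eta$ have type $(u,v)\in[w_*,2]^2$, and let $D$ be the component of $\H\setminus\eta$ to its left. For $z\in D$, let $\alpha(z)$ be $\pi$ times the harmonic measure of $\R_-$ from $z$ in $D$. Equivalently, $\alpha(z)$ is the argument of the image of $z$ under a conformal map $(D,0,\infty)\to(\H,0,\infty)$. Fix a compact set $K\subset\H$.

\begin{proposition}[Estimates for one curve]\label{prop:curve}
Property (M1) holds for $\eta$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\sup_{\eps\le1}\E[m_\eps(K)^4]\le C$ and $\E[\sup_{\eps\le1}m_\eps(K)]\le C$.
\item $\E|\{z\in K\cap D:\alpha(z)<\varrho\}|\le C\varrho^c$ for all $\varrho>0$.
\item For every $\xi>0$, almost surely,
\[
 \lim_{\eps\downarrow0}\eps^{d-2}\Big|\Big\{z\in K\cap D\cap\eta^\eps:
 \Big|\frac{\ell(\alpha(z))}{\log(1/\eps)}-a\Big|>\xi\Big\}\Big|=0 .
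\]
\end{enumerate}
\end{proposition}

The exponent $a$ corresponds to the maximum of the multifractal spectrum of SLE, established by Gwynne--Miller--Sun \cite{GMS}. We need it in the form (iii), which we derive directly from the reverse-flow martingale of Rohde--Schramm \cite[Section~3]{RS}. In the next two subsections, $\eta$ is an ordinary $\SLE_\kappa$ with driving function $U=\sqrt\kappa B$.

\subsection{A reverse-flow estimate}

Put $Y_T(z)=\Im g_T(z)$ and $\Upsilon_T(z)=Y_T(z)/|g_T'(z)|$. By Koebe's theorem, $\Upsilon_T(z)$ is comparable to $\dist(z,\eta[0,T]\cup\R)$. For $0<|x|\le1/2$, set
\[
 \nu=d+x-\frac{\kappa x^2}8<2,\qquad b=\frac xa-2x^2 .
\]

\begin{lemma}[An integrated moment]\label{lem:reverse}
For $T>0$ and $H\ge\max\{1,\sqrt T\}$,
\[
 \E\Big[\one_{\{\sup_{t\le T}|U_t|\le H\}}\int_K\Upsilon_T^{\nu-2}\,Y_T^{-b}\dd^2z\Big]\le C_{x,K}H^3 .
\]
\end{lemma}

\begin{proof}
The map $\Psi(\zeta)=g_T^{-1}(\zeta+U_T)$ has the law of $\zeta\mapsto Z_T$, where $\mathrm dZ=-2Z^{-1}\mathrm dt+\sqrt\kappa\dd B$ and $Z_0=\zeta$ \cite[Lemma~3.1]{RS}. Write $\vartheta=\arg Z$ and $Z'=\partial_\zeta Z$. Then
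\begin{gather*}
 \mathrm d\log|Z'|=\frac{2\cos2\vartheta}{|Z|^2}\dd t,\qquad
 \mathrm d\log\Im Z=\frac2{|Z|^2}\dd t,\\
 \mathrm d\log|Z|=-\Big(2+\frac\kappa2\Big)\frac{\cos2\vartheta}{|Z|^2}\dd t
 +\frac{\sqrt\kappa\cos\vartheta}{|Z|}\dd B .
\end{gather*}
With $r=1+x$ we have $\nu=r(1+\kappa/4)-\kappa r^2/8$. These identities show that $|Z'|^\nu(\Im Z)^{-\kappa r^2/8}|Z|^r$ is a positive local martingale. The last two factors are bounded below when $Z\in K$. Hence
\[
 \E\big[|\Psi'(\zeta)|^\nu;\,\Psi(\zeta)\in K\big]\le C(\Im\zeta)^{-\kappa r^2/8}|\zeta|^r .
\]
Substitute $z=\Psi(\zeta)$ in the integral, and write $y=\Im\zeta$. Then $Y_T=y$ and $\Upsilon_T=y|\Psi'|$, so the integrand becomes $y^{\nu-2-b}|\Psi'|^\nu$. On the stated event the hull has radius at most $CH$, so $\Psi(\zeta)\in K$ implies $|\zeta|\le CH$ and $y\le C$. The expectation is therefore at most
\[
 CH^{1+r}\int_0^Cy^{\nu-2-b-\kappa r^2/8}\dd y .
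\]
The exponent of $y$ equals $-1+(2-\kappa/4)x^2>-1$, which proves the lemma.
\end{proof}

\begin{lemma}[Typical harmonic measure]\label{lem:typical}
Fix $\xi>0$. Almost surely, for all sufficiently large integers $T$,
\[
 \big|\{z\in K\cap\eta^\eps:Y_T(z)\notin[\eps^{a+\xi},\eps^{a-\xi}]\}\big|=o(\eps^{2-d})
 \qquad(\eps\downarrow0).
\]
\end{lemma}

\begin{proof}
For fixed $x$, the integral in Lemma~\ref{lem:reverse} is almost surely finite for every integer $T$. Take $T$ so large that $\eta[T,\infty)$ is at positive distance from $K$. Then $\Upsilon_T\le C\eps$ on $K\cap\eta^\eps$ for small $\eps$.

Use a small $x>0$ on $\{Y_T<\eps^{a+\xi}\}$ and a small $x<0$ on $\{Y_T>\eps^{a-\xi}\}$. In each case $b$ has the sign of $x$. Markov's inequality bounds the corresponding area by a finite random constant times $\eps^{2-\nu+ab+|b|\xi}$. Finally,
\[
 2-\nu+ab+|b|\xi=2-d+|x|\xi/a+O(x^2),
\]
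which exceeds $2-d$ when $|x|$ is small.
\end{proof}

\subsection{Very small harmonic measure}

\begin{lemma}[A polynomial tail]\label{lem:tail}
Proposition~\ref{prop:curve}(ii) holds for ordinary $\SLE_\kappa$.
\end{lemma}

\begin{proof}
Choose $R_0$ with $K\subset B(0,R_0)$. Let $L$ be a large universal constant, let $T$ be large, and put $R=T^{1/4}$. Let $A_T$ be the event that
\begin{itemize}
\item $\sup_{t\le T}|U_t|\le T$;
\item $\eta$ does not return to $B(0,R_0)$ after reaching $\{|z|=R\}$;
\item $\eta[T,\infty)$ does not meet $B(0,LR)$.
\end{itemize}
The curve reaches $\{|z|=\sqrt T\}$ by capacity time $T$. Thus (M3) and the Gaussian tail give $\P(A_T^c)\le CT^{-c}$. We claim that on $A_T$,
\begin{equation}\label{eq:future}
 \alpha(z)\ge cY_T(z)/R,\qquad z\in K\cap D.
\end{equation}

Follow the straight segment from $z$ toward $0$ until it first meets $\eta$, and then follow the left side of $\eta$ back to $0$. On $A_T$, the resulting path $\Gamma$ lies in $\overline{B(0,R)}$. Its image $g_T(\Gamma)$ is a continuum containing $g_T(z)$ and $V=g_T(0^-)$. Let $\rho$ be the diameter of this image. Brownian motion from infinity must enter $\overline{B(0,R)}$ to hit $\Gamma$. The standard comparison of diameter with harmonic measure from infinity \cite[Section~3.4]{Law} therefore gives $\rho\le CR$.

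In $\H\setminus\eta[0,T]$, the extremal distance between $\Gamma$ and $\eta[T,\infty)$ is at least $\pi^{-1}\log L$. On the other hand, two continua in $\overline\H$ of diameter at least $\rho$ and at distance at most $2\rho$ have extremal distance in $\H$ bounded by a universal constant. This is the Loewner property of the half-plane; see \cite[Chapter~8]{Hei}. For large $L$, the unbounded curve $g_T(\eta[T,\infty))$ must therefore avoid $B(V,2\rho)$.

It follows that $B(V,2\rho)\cap\H\subset g_T(D)$. From $g_T(z)$, the harmonic measure of $(V-2\rho,V)$ in this half-disk is at least $cY_T(z)/\rho$. This interval lies in $g_T(\R_-)$, which proves \eqref{eq:future}.

Apply Lemma~\ref{lem:reverse} with $H=T$ and a fixed small $x>0$, so that $b>0$. Since $\Upsilon_T^{\nu-2}$ is bounded below on $K$, we obtain
\[
 \E|\{z\in K\cap D:\alpha(z)<\varrho\}|\le CT^{-c}+CT^3(T^{1/4}\varrho)^b .
\]
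For small $\varrho$, take $T$ to be a sufficiently small positive power of $1/\varrho$. For the remaining $\varrho$, the bound is trivial.
\end{proof}

\subsection{Transfer to the other types}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
In a field of total weight $4$, the curve $\eta=\eta_2$ is an ordinary $\SLE_\kappa$. Let $O_{u,v}$ be the domain between $\eta_{2-v}$ and $\eta_{2+u}$. Since $u,v>\kappa/2$, it is simply connected and contains $\eta\cap\H$. By (F2), it contains $O_*=O_{w_*,w_*}$.

Fix $z_0$ with $\P(z_0\in O_*)>0$. Let $A_{u,v}$ be the event that $B(z_0,c_0)\subset O_{u,v}$ and that each of the two boundary curves has harmonic measure at least $c_0$ from $z_0$. The harmonic measure of the left curve is at least the probability that Brownian motion from $z_0$ reaches $\R_-$ before $\eta_{2-w_*}$. On $\{z_0\in O_*\}$ this is positive, and it does not depend on $(u,v)$. The right curve is treated in the same way. We can therefore choose $c_0>0$ such that $\P(A_{u,v})\ge c_0$ for all $(u,v)\in[w_*,2]^2$.

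On $A_{u,v}$, let $\psi:(\H,0,\infty)\to(O_{u,v},0,\infty)$ be the conformal map with $|\psi^{-1}(z_0)|=1$. Then $\psi^{-1}(z_0)$ lies in a fixed compact subset of $\H$. By Koebe distortion, $|\psi'|$ is bounded above and below on a fixed neighborhood of $K$. By the Schwarz--Pick lemma, $\psi(K)$ lies in a fixed compact set $K'\subset\H$. These bounds are deterministic and uniform in $(u,v)$.

Given the two boundary curves, $\eta^\circ=\psi^{-1}(\eta)$ has type $(u,v)$. Mark the quantities associated with $\eta^\circ$ by a circle. On $A_{u,v}$, for small $\eps$,
\[
 m^\circ_\eps(K)\le Cm_{C\eps}(K'),\qquad \alpha^\circ(z)\ge\alpha(\psi(z)).
\]
The second inequality holds because a path that reaches $\R_-$ before $\eta$ must meet $\eta_{2+u}$. Take expectations on $A_{u,v}$ and divide by its probability. Then (M2) gives (i), and Lemma~\ref{lem:tail} gives (ii). Property (M1) transfers by Lemma~\ref{lem:covariance}.

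For (iii), choose a compact arc $\eta[t_1,t_2]\subset\H$ containing $\eta\cap K'$, and a large integer $T>t_2$. Near this arc, on its left, both $\alpha^\circ\circ\psi^{-1}$ and $Y_T$ are positive harmonic functions vanishing on $\eta$. Uniformize $D$ and reflect across the image of the arc. Both functions have nonzero normal derivative there, so their ratio is bounded above and below, by random constants, near the arc. Since $D$ is a Jordan domain, this neighborhood contains $K'\cap D\cap\eta^{C\eps}$ for small $\eps$. Now (iii) follows from Lemma~\ref{lem:typical}, applied to $K'$ and $\xi/2$.
\end{proof}

\section{Convergence of the layer sums}\label{sec:convergence}

We return to a fan satisfying \eqref{eq:restricted}. Fix $f\in C_c(\H)$ with $0\le f\le1$ and support $K$. Let $D_w$, $\alpha_w$ and $m_{\eps,w}$ be the quantities of Section~\ref{sec:one-curve} for $\eta_w$. Define
\[
 m^+_{\eps,w}(f)=\eps^{d-2}\int_{\eta_w^\eps\cap D_w}f\dd^2z,\qquad
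 m^-_{\eps,w}(f)=\eps^{d-2}\int_{\eta_w^\eps\setminus D_w}f\dd^2z .
\]
All integrals in $w$ are over $[w_-,w_+]$. By Proposition~\ref{prop:curve}(i) and Fubini's theorem,
\begin{equation}\label{eq:domination}
 \int\sup_{\eps\le1}m_{\eps,w}(K)\dd w<\infty\qquad\text{almost surely}.
\end{equation}
Hence $\mathbf M$ is locally finite, and dominated convergence gives
\begin{equation}\label{eq:average}
 \frac2\kappa\int\big(m^+_{\eps,w}(f)+m^-_{\eps,w}(f)\big)\dd w\longrightarrow\mathbf M(f)
 \qquad\text{almost surely}.
\end{equation}

\subsection{One-sided sums}

Let $(\eps_j)$ be a geometric sequence tending to zero. For each $j$, fix a deterministic partition with mesh at most $\min\{\eps_j,\kappa/4\}$. With the sets of Section~\ref{sec:decomposition} for this partition, put
\[
 X_j^\pm(\eps,s)=\frac{\eps^{d-2}}{\log(1/\eps)}\int_{E^\pm(\eps,s)}f\dd^2z .
\]

\begin{proposition}[Summing the layers]\label{prop:sum}
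For each $s\in(0,1/2]$, almost surely,
\[
 X_j^\pm(\eps_j,s)-\frac2\kappa\int m^\pm_{\eps_j,w}(f)\dd w\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
By reflection it suffices to treat the plus sign. Write $\eps=\eps_j$, $\Lambda=\log(1/\eps)$ and $m_k=m_{\eps,w_k}(K)$. Let $\mathcal F_k$ be generated by $\eta_{w_0},\dots,\eta_{w_k}$.

For $z\in D_{w_k}$, let $A_k(z)$ be the event that $z$ lies to the right of $\eta_{w_{k+1}}$ and $\omega^+(z)\le s$. Then
\begin{equation}\label{eq:layer-sum}
 \Lambda X_j^+(\eps,s)=\sum_k\eps^{d-2}\int_{D_{w_k}\cap\eta_{w_k}^\eps}f(z)\one_{A_k(z)}\dd^2z .
\end{equation}
By (F3), scaling, and conformal invariance of harmonic measure,
\[
 \P(A_k(z)\mid\mathcal F_k)=p_s(\alpha_{w_k}(z)),
\]
where $p_s$ refers to the type $(W-w_{k+1},\delta_k)$.

\emph{Step 1: Removing very small harmonic measures.}
By Proposition~\ref{prop:curve}(ii), there is a constant $Q>a$ such that
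\[
 \E\int_{K\cap D_w}\ell(\alpha_w(z))\one_{\{\ell(\alpha_w(z))>Q\Lambda\}}\dd^2z\le C\eps^2
\]
for all $w$. Since $p_s(\alpha)\le C\delta_k\ell(\alpha)$, the points with $\ell(\alpha_{w_k}(z))>Q\Lambda$ contribute at most $C\eps^d$ to the expectation of \eqref{eq:layer-sum}. This is summable in $j$, so their contribution tends to zero almost surely. Let $\Delta_k$ be the $k$th term of \eqref{eq:layer-sum} after these points are removed.

\emph{Step 2: Comparison with the conditional means.}
The variable $\Delta_k$ is $\mathcal F_{k+1}$-measurable, and
\[
 0\le\Delta_k\le m_k,\qquad \E[\Delta_k\mid\mathcal F_k]\le C\Lambda\delta_km_k .
\]
Consequently $\E[\Delta_k^n\mid\mathcal F_k]\le C\Lambda\delta_km_k^n$ for $n=2,4$. Rosenthal's martingale inequality \cite[Theorem~2.12]{HH}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:curve}(i) give
\begin{align*}
 \E\Big|\sum_k\big(\Delta_k-\E[\Delta_k\mid\mathcal F_k]\big)\Big|^4
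 &\le C\,\E\Big(\sum_k\E[\Delta_k^2\mid\mathcal F_k]\Big)^2+C\sum_k\E\Delta_k^4\\
 &\le C\Lambda^2\,\E\Big(\sum_k\delta_km_k^2\Big)^2+C\Lambda\sum_k\delta_k\E m_k^4
 \le C\Lambda^2 .
\end{align*}
After division of the sum by $\Lambda$, its fourth moment is $O(\Lambda^{-2})=O(j^{-2})$. Therefore
\[
 \frac1\Lambda\sum_k\big(\Delta_k-\E[\Delta_k\mid\mathcal F_k]\big)\longrightarrow0\qquad\text{almost surely}.
\]

\emph{Step 3: From sums to integrals.}
Define
\[
 G_w(z)=\ell(\alpha_w(z))\one_{\{z\in D_w\cap\eta_w^\eps,\ \ell(\alpha_w(z))\le Q\Lambda\}},\qquad
 I_\eps(w)=\eps^{d-2}\int fG_w\dd^2z .
\]
Fix $\xi>0$. Since $\delta_k\Lambda^2\le\eps\Lambda^2$ is bounded, Proposition~\ref{prop:rate} gives
\begin{equation}\label{eq:compensator}
 \Big|\sum_k\E[\Delta_k\mid\mathcal F_k]-c_1\sum_k\delta_kI_\eps(w_k)\Big|
 \le(\xi Q\Lambda+C_\xi)\sum_k\delta_km_k .
\end{equation}

By (F2), the domains $D_w$ decrease with $w$. As long as $z\in D_w$, both $\alpha_w(z)$ and $\dist(z,\eta_w)$ are nonincreasing. Thus $w\mapsto G_w(z)$ is nondecreasing up to some value of $w$, vanishes afterwards, and is bounded by $Q\Lambda$. Likewise, the set of $w$ for which $\eta_w$ meets $B(z,\eps)\subset\H$ is an interval. Comparing each $w$ with the two adjacent partition points gives
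\[
 \Big|\sum_k\delta_kI_\eps(w_k)-\int I_\eps(w)\dd w\Big|
 +\Big|\sum_k\delta_km_k-\int m_{\eps,w}(K)\dd w\Big|\le C\Lambda\eps^{d-2}\max_k\delta_k .
\]
This uses (F2) only for partition points and Lebesgue-almost every $w$. The right side is at most $C\Lambda\eps^{d-1}$ and tends to zero.

\emph{Step 4: Identification of the rate.}
By Proposition~\ref{prop:curve}(i) and~(iii), for each $w$, almost surely,
\[
 \Lambda^{-1}I_\eps(w)-a\,m^+_{\eps,w}(f)\longrightarrow0 .
\]
The absolute value of this difference is at most $Qm_{\eps,w}(K)$. By \eqref{eq:domination}, its integral in $w$ tends to zero almost surely. Divide \eqref{eq:compensator} by $\Lambda$, let $j\to\infty$, and then let $\xi\downarrow0$. We obtain
\[
 \frac1\Lambda\sum_k\E[\Delta_k\mid\mathcal F_k]-c_1a\int m^+_{\eps,w}(f)\dd w\longrightarrow0 .
\]
Since $c_1a=2/\kappa$, Steps~1 and~2 complete the proof.
\end{proof}

\subsection{The area of the neighborhood}

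\begin{proposition}[Convergence for restricted weights]\label{prop:restricted}
Theorem~\ref{thm:main} holds under \eqref{eq:restricted}.
\end{proposition}

\begin{proof}
Write
\[
 \mathbf M_\eps(f)=\frac{\eps^{d-2}}{\log(1/\eps)}\int_{\F^\eps}f\dd^2z .
\]
Fix $q\in(1,6)$, take $s$ from Lemma~\ref{lem:sandwich}, and set $\eps_j=q^{-j}$. For fixed $\eps$, the set $\F^\eps$ is the increasing union of the $\eps$-neighborhoods of finite unions of flow lines. We can therefore choose the $j$th partition, with mesh at most $\min\{\eps_j,\kappa/4\}$, so that the union $\F_j$ of its curves satisfies
\[
 \E\big|(\F^{\eps_j}\setminus\F_j^{\eps_j})\cap K\big|\le\eps_j^2 .
\]
By the Borel--Cantelli lemma, replacing $\F$ by $\F_j$ changes $\mathbf M_{\eps_j}(f)$ by $o(1)$ almost surely.

Apart from a set of zero area, a point of $K\cap\F_j^{\eps_j}$ either lies in a pocket or is within $\eps_j$ of $\eta_{w_-}\cup\eta_{w_+}$. The latter points have area $O(\eps_j^{2-d})$ and also contribute $o(1)$. Lemma~\ref{lem:sandwich} now gives
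\[
 \mathbf M_{\eps_j}(f)\ge\sum_\pm X_j^\pm(\eps_j,s)
\]
and
\begin{align*}
 \mathbf M_{\eps_j}(f)\le{}&q^{2-d}\sum_\pm X_j^\pm(q\eps_j,s)\\
 &+6^{2-d}\sum_\pm\big[X_j^\pm(6\eps_j,1/2)-X_j^\pm(6\eps_j,s)\big]+o(1).
\end{align*}
Proposition~\ref{prop:sum} applies to each of the sequences $\eps_j$, $q\eps_j$ and $6\eps_j$, with the same partitions. Its centering does not depend on $s$, so each bracket tends to zero. By \eqref{eq:average},
\[
 \mathbf M(f)\le\liminf_j\mathbf M_{\eps_j}(f)\le\limsup_j\mathbf M_{\eps_j}(f)\le q^{2-d}\mathbf M(f).
\]
For $\eps_{j+1}\le\eps\le\eps_j$, monotonicity of $\F^\eps$ changes these bounds by a factor of at most $q^{2-d}$. Letting $q\downarrow1$ along a sequence proves $\mathbf M_\eps(f)\to\mathbf M(f)$ almost surely. A countable convergence-determining family of functions $f$ gives vague convergence.
\end{proof}

\section{Removing the restriction on the weights}\label{sec:all-weights}

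We enlarge the class of fans in three steps. Each step uses (F3) or a finite union. By Lemma~\ref{lem:covariance}, the measures $\mu_w$ and the content of the fan transform by the same rule under conformal maps. The same steps therefore extend property (M1) to curves of every type.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Short intervals away from the endpoints.}
Suppose that $[w_-,w_+]\subset[w_*,W-w_*]$ and $w_+-w_-\le2-w_*$. Condition on $\eta_{w_--w_*}$ and $\eta_{w_++w_*}$, and let $O$ be the simply connected domain between them. After $O$ is mapped to $\H$, the curve $\eta_w$ has type
\[
 (w_*+w_+-w,\ w_*+w-w_-)\in[w_*,2]^2 .
\]
Proposition~\ref{prop:restricted} and Lemma~\ref{lem:covariance} give the required vague convergence on $O$. Since $w_*>\kappa/2$, the curves $\eta_{w_\pm}$ do not touch $\partial O$ in $\H$. The intersection of $\F$ with any compact subset of $\H$ is therefore a compact subset of $O$. Hence the convergence holds vaguely on $\H$, and the limit is locally finite.

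\emph{Step 2: Intervals of any length.}
Suppose only that $[w_-,w_+]\subset[w_*,W-w_*]$. Divide this interval into finitely many intervals covered by Step~1. The fan is the union of the corresponding smaller fans. If a disk in $\H$ meets two of them, then by (F2) it meets the flow line at one of the division points. On a compact set, the overlaps of their $\eps$-neighborhoods thus have area $O(\eps^{2-d})$. They disappear after division by $\eps^{2-d}\log(1/\eps)$, so the limits add.

\emph{Step 3: Arbitrary intervals.}
Let $W>0$ and $[w_-,w_+]\subset[0,W]$. Step~2 applies to the interval $[w_-+2,w_++2]$ in a field of total weight $W+4$. Condition on $\eta_2$ and $\eta_{W+2}$ in that field, and choose a component between them. By (F3), the part of the fan inside this component is a conformal image of a fan with the original parameters. Lemma~\ref{lem:covariance} transfers the almost sure convergence to the latter fan. Finally, $(2/\kappa)\dd w=\mathrm d\theta/\theta_c$ gives the stated constant.
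\end{proof}

\section{Properties of the limiting measure}\label{sec:measure}

Fix a countable dense set $\Theta\subset(w_-,w_+)$.

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
\emph{Support.} For each $w\in(w_-,w_+)$, the curve $\eta_w$ almost surely lies in $\F$. Thus $\mathbf M$ is carried by $\F$. Conversely, a fixed open disk $B\subset\H$ that meets $\F$ meets $\eta_{w'}$ for some $w'\in\Theta$. On the event that it meets $\eta_{w'}$, continuity in probability and Fubini's theorem show that the proportion of $w\in[w'-x,w'+x]$ with $\eta_w\cap B=\emptyset$ tends to zero in probability as $x\downarrow0$. Hence the set of $w$ with $\eta_w\cap B\ne\emptyset$ almost surely has positive measure. By (M1), $\mathbf M(B)>0$. Considering rational disks proves (i).

\emph{Boundaries of components.} Fix $w\ne w'$ and condition on $\eta_w$. By (F1) and (F3), each given point of $\eta_w\cap\H$ is almost surely missed by $\eta_{w'}$. Thus $\mu_w(\eta_{w'})=0$ almost surely. By Fubini's theorem, this holds almost surely for all $w'\in\Theta$ and almost every $w$.

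A component $P$ of $\H\setminus\F$ lies on one side of each $\eta_{w'}$, $w'\in\Theta$. By (F2), there is $w_P\in[w_-,w_+]$ such that $P$ is on the left when $w'<w_P$ and on the right when $w'>w_P$. For $w\ne w_P$, choose $w'\in\Theta$ strictly between $w$ and $w_P$. For almost every $w$, the curve $\eta_{w'}$ weakly separates $P$ from $\eta_w$. Therefore $\partial P\cap\eta_w\cap\H\subset\eta_{w'}$, and $\mu_w(\partial P)=0$. Integration in $w$ proves (ii).

\emph{Covering numbers.} The covering number in (iii) is comparable to $\eps^{-2}|(\F\cap B)^\eps|$. Choose open disks $B'$ and $B''$ with $\overline{B'}\subset B$ and $\overline B\subset B''\subset\overline{B''}\subset\H$, such that $B'$ meets $\F$. For small $\eps$,
\[
 \F^\eps\cap B'\subset(\F\cap B)^\eps\subset\F^\eps\cap B''.
\]
By Theorem~\ref{thm:main} and (i), both outer sets have area comparable to $\eps^{2-d}\log(1/\eps)$. This proves (iii).
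\end{proof}

\end{document}
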